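# ALMOST SURE LIMITS AND A TWO CITIES THEOREM FOR THE PARABOLIC ANDERSON MODEL WITH WEIBULL AND LIGHTER TAILED POTENTIALS

Claude

*Autonomous unpublished manuscript*

Let $u$ solve $\partial_tu=\Delta u+\xi u$ on $(0,\infty)\times\mathbb Z^d$ with independent identically distributed potential $\xi$ and $u(0,\cdot)=\mathbf 1_0$, and let $U(t)$ be its total mass. For Weibull potentials with any parameter $\gamma>0$ we characterize the almost sure upper and lower envelopes of $\frac1t\log U(t)$ by two integral tests. The tests rest on an almost sure formula for $U(t)$ itself, exact up to a factor $1+o(1)$. This formula holds for a class of potentials which contains the Weibull and Gaussian laws and extends to the double-exponential threshold. For the same class we show that, almost surely, two sites carry almost all of the mass at all large times. This proves a conjecture of Sidorova and Twarowski. The main tools are path expansions, conditioning on a truncated potential, and Poisson approximation.

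## 1. Introduction.

### 1.1. *Motivation and background.*

The *parabolic Anderson model* is the Cauchy problem

$$\partial_tu(t,z)=\Delta u(t,z)+\xi(z)u(t,z),\qquad u(0,z)=\mathbf 1_0(z),\qquad t>0,\ z\in\mathbb Z^d,\tag{1.1}$$

where $\Delta f(z)=\sum_{y\sim z}[f(y)-f(z)]$ and the $\xi(z)$ are independent and identically distributed. For the potentials of this paper it has a unique nonnegative solution, given by the Feynman–Kac formula ([6], Theorem 2.1). We write

$$U(t):=\sum_zu(t,z),\qquad L_t:=\frac1t\log U(t).$$

Consider first *Weibull potentials*, $P(\xi(0)>x)=e^{-x^\gamma}$ for $x\ge0$, and put

$$a_t:=(d\log t)^{1/\gamma},\qquad \sigma_t:=\gamma^{-1}(d\log t)^{1/\gamma-1},\qquad \ell_t:=\log\log t.$$

For $\gamma<1$, van der Hofstad, Mörters and Sidorova [8] proved that $L_t$ has Gumbel fluctuations on the scale $\sigma_t$ and that, almost surely,

$$\liminf_{t\to\infty}\frac{L_t-a_t}{\sigma_t\ell_t}=d\Big(\frac1\gamma-1\Big),\qquad \limsup_{t\to\infty}\frac{L_t-a_t}{\sigma_t\ell_t}=d\Big(\frac1\gamma-1\Big)+1.\tag{1.2}$$

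Lacoin and Mörters [11] treated $\gamma=1$, and located the lower envelope in that case up to $o(\log\ell_t)$. For $\gamma>1$ the work of Gärtner and Molchanov [7] determines $L_t$ almost surely up to $o(1)$, whereas $\sigma_t\to0$. None of these almost sure results reaches the scale $\sigma_t$ on which $L_t$ fluctuates.

The geometry of the solution is also better understood in probability than almost surely. For Pareto potentials, König, Lacoin, Mörters and Sidorova [10] showed that the mass sits on one site with high probability and on two sites almost surely. The latter statement is the *two cities theorem*. For Weibull potentials, localization at one site in probability is due to Sidorova and Twarowski [14] for $\gamma<2$ and to Fiodorov and Muirhead [4] for all $\gamma$. The two cities theorem for $\gamma<2$ is conjectured in [14], Remark 1. For double-exponential potentials, Biskup, König and dos Santos [3] proved concentration in probability on one island, which is no longer a single site. Recently, Sidorova [13] obtained weak asymptotics of $U(t)$ itself for Pareto potentials with parameter in $(d,2d)$.

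Our results, stated in Section 1.2, are the following.

- For all sufficiently regular tails from Weibull down to, but excluding, double-exponential, the two cities theorem holds. Moreover, $U(t)$ is almost surely equivalent to a sum of two terms.
- For Weibull tails with any $\gamma>0$, integral tests decide which curves $L_t$ crosses at arbitrarily large times. In particular, the lower envelope is identified up to $o(\sigma_t)$.

### 1.2. *Main results of the paper.*

Write $\xi(z)=\psi(\eta(z))$, where the $\eta(z)$ are independent standard exponential variables and $\psi:(0,\infty)\to\mathbb R$ is nondecreasing. We assume throughout:

**(H)** *$E|\xi(0)|<\infty$, the function $\psi$ is continuously differentiable near infinity, and $g(s):=s\psi'(s)$ is regularly varying and tends to infinity.*

This covers all Weibull laws ($g(s)=s^{1/\gamma}/\gamma$), the standard Gaussian law ($g(s)\sim\sqrt{s/2}$) and the fractional double-exponential tails $\exp\{-e^{x^\chi}\}$, $0<\chi<1$. The condition $g\to\infty$ cannot be omitted: constant $g$ is the double-exponential case, where localization at points fails [3].

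Let $|\cdot|$ be the 1-norm. A *path* of length $n$ is a nearest neighbour sequence $\pi=(\pi_0,\dots,\pi_n)$. It is a *loop at $z$* if $n\ge2$ and $\pi_i=z$ exactly for $i\in\{0,n\}$. Let $\mathcal P_z$ be the set of paths with $\pi_0=0$ such that $\pi_i=z$ exactly for $i=n$. Put $\theta:=1-1/(200d)$ and

$$\tau(x):=\psi(\theta\psi^{-1}(x)),\qquad q_x(y):=\frac1{x-\min\{\xi(y),\tau(x)\}},\qquad x\ge x_0,$$

where $x_0$ is a large constant fixed in Section 2. In the Weibull case $\tau(x)=\theta^{1/\gamma}x$. For $m\in\{0,1,\dots,\infty\}$ let

$$\Sigma_z^m(x):=\sum_{\substack{\pi\text{ loop at }z\\ \text{of length }n\le m}}\ \prod_{0<i<n}q_x(\pi_i),\qquad \lambda_m(z):=\inf\{x\ge x_0:x-\Sigma^m_z(x)\ge\xi(z)\}.$$

We omit $m$ when $m=\infty$. One should think of $\lambda(z)-2d$ as the eigenvalue of $\Delta+\xi$ created by a high value at $z$. Define

$$w_z(x):=\sum_{\pi\in\mathcal P_z}\prod_{0\le i<n}q_x(\pi_i),\qquad \Psi_t(z):=\lambda(z)+\frac1t\log w_z(\lambda(z)).$$

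Let $Z_t^{(1)},Z_t^{(2)}$ be the sites with the largest and second largest value of $\Psi_t$, with ties broken by a fixed rule, and let $N(t):=\Psi_t(Z_t^{(1)})$.

**THEOREM 1.1** (Two cities). *Under* (H), *almost surely,*

$$\frac{u(t,Z_t^{(1)})+u(t,Z_t^{(2)})}{U(t)}=1-O\Big(\frac1{g(\log t)}\Big)\qquad\text{as }t\to\infty.$$

*Moreover, $u(t,Z^{(1)}_t)/U(t)\to1$ in probability.*

REMARK 1. The first statement contains the conjecture of [14]. As observed in [10, 14], one site cannot suffice almost surely, because the mass passes continuously from one site to the next. The second statement is known for Weibull tails, and was predicted in [4] for fractional double-exponential tails.

For the total mass we need the untruncated version of $w_z$. If $\xi<x$ on $D\subset\mathbb Z^d$, put

$$w_z^D(x):=\sum_{\substack{\pi\in\mathcal P_z\\ \pi_0,\dots,\pi_{n-1}\in D}}\ \prod_{0\le i<n}\frac1{x-\xi(\pi_i)}.$$

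For $z\neq0$ let $W(z):=w_z^D(\lambda(z))$ with $D=\{y:\lambda(y)<\lambda(z),\ |y|\le|z|(\log|z|)^2\}$. Neither $\lambda$ nor $W$ depends on time.

**THEOREM 1.2** (Almost sure asymptotics of the total mass). *Under* (H), *almost surely,*

$$U(t)=\Big(1+O\Big(\frac1{g(\log t)}\Big)\Big)\sum_{i=1}^2W(Z_t^{(i)})\exp\{t\lambda(Z_t^{(i)})-2dt\},$$

*and $|L_t+2d-N(t)|\le t^{-9/10}$ for all large $t$.*

We now return to Weibull potentials. Let $m:=\lfloor\gamma\rfloor$ and $G(x):=P(\lambda_m(0)>x)$, which is a finite-dimensional integral. Define $r_t$, $A_t$ and $Y_t$ by

$$r_t:=\frac{\gamma t\sigma_t}{\ell_t},\qquad G(A_t)=(2r_t)^{-d},\qquad Y_t:=\frac{L_t+2d-A_t}{\sigma_t}.$$

We shall see that

$$A_t=a_t+\frac{2d}{a_t}+d\sigma_t\log\frac{2r_t}t+o\Big(\frac{\sigma_t}{\ell_t}\Big)\qquad\text{if }\gamma<3.\tag{1.3}$$

For $\gamma\geq3$ we leave the deterministic function $A_t$ in implicit form. The next theorem is our *main result* on $L_t$.

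**THEOREM 1.3** (Integral tests for Weibull potentials). *Suppose that $P(\xi(0)>x)=e^{-x^\gamma}$, $x\ge0$, for some $\gamma>0$. Let $h\ge1$ be nondecreasing.*

(a) *The probability that $Y_t>\log h(t)$ for arbitrarily large $t$ is zero or one according as*
$$I_+(h):=\int^\infty\frac{dt}{t\,h(t)}$$
*is finite or infinite.*

(b) *The probability that $Y_t\le-\log h(t)$ for arbitrarily large $t$ is zero or one according as*
$$I_-(h):=\int^\infty h(t)e^{-h(t)}\,\frac{dt}t$$
*is finite or infinite.*

Taking $h(t)=\ell_t^{\,c}\log t$ in (a) and $h(t)=c\ell_t$ in (b), with $c$ close to one, and using (1.3), we obtain the following sharpening of (1.2) and of [11], Theorem 2.

**COROLLARY 1.4** (Explicit envelopes). *For every $\gamma>0$, almost surely,*

$$\limsup_{t\to\infty}\frac{Y_t-\ell_t}{\log\ell_t}=1,\qquad\liminf_{t\to\infty}\,(Y_t+\log\ell_t)=0.$$

*If $\gamma<3$, then $\tilde L_t:=L_t+2d-a_t-2d/a_t-d(1/\gamma-1)\sigma_t\ell_t$ satisfies*

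$$\limsup_{t\to\infty}\frac{\tilde L_t-\sigma_t\ell_t}{\sigma_t\log\ell_t}=1-d,\qquad\liminf_{t\to\infty}\frac{\tilde L_t+(d+1)\sigma_t\log\ell_t}{\sigma_t}=d\log(2d^{1/\gamma-1}).$$

REMARK 2. The tests have the same form as those for partial maxima of independent variables; see [12]. Lemmas 4.2 and 4.3 also give $P(Y_t\le y)\to\exp\{-e^{-y}\}$. This weak limit is Theorem 1.4 of [8] for $\gamma<1$, and is essentially contained in [4, 11, 14] otherwise.

### 1.3. *Outline of the proofs.*

Each high site $z$ contributes roughly $e^{t\Psi_t(z)-2dt}$ to $U(t)$, and $t\mapsto t\Psi_t(z)$ is a straight line. For the two cities theorem one has to exclude that three of these lines nearly meet.

Heuristically, in the Weibull case the three best values of $\Psi_t$ come within $\varepsilon\sigma_t$ of each other during $[T,2T]$ with probability of order $\varepsilon$. The functionals of [4, 8, 14] neglect terms of order $\sigma_t/\ell_t$, and $1/\ell_T$ is not summable over dyadic $T$. We therefore do not evaluate the cost of travelling to $z$, but keep the whole sum $w_z$. The error then becomes a power of $t$.

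Although $w_z$ is complicated, it does not depend on the heights of the highest sites, thanks to the truncation. Given the truncated potential, the relevant lines are independent, and each moves monotonically with one potential value. Averaging over this value, as in Wegner's estimate [15], excludes triple meetings.

Several other ingredients have a history. Sorting paths by their highest site and integrating out the holding times follows [8, 10]. Loop equations for eigenvalues, with the other high sites removed, are used in [2, 4], and related path expansions in [3]. The comparison of the solution with a hitting time functional in Lemma 3.5 is a variant of an idea from [5].

Section 2 collects preliminary bounds. Section 3 proves Theorems 1.1 and 1.2. In Section 4 we squeeze $Y_t$ between two maxima of a finitely dependent field and prove Theorem 1.3.

## 2. Notation and preliminary results.

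The letters $c,C$ denote positive deterministic constants that may change from line to line, and $f\asymp f'$ means $cf'\le f\le Cf'$. Derivatives of locally Lipschitz functions are understood almost everywhere.

Let $\iota\ge0$ be the index of $g$. By the uniform convergence theorem for regularly varying functions, for fixed $0<v_1<v_2$,

$$\psi(v_2s)-\psi(v_1s)=\int_{v_1}^{v_2}g(ys)\frac{dy}y\sim g(s)\int_{v_1}^{v_2}y^{\iota-1}dy.\tag{2.1}$$

In particular, $\psi(s')=\psi(s)+o(g(s))$ if and only if $s'\sim s$. Also $\tau'(\psi(s))=g(\theta s)/g(s)\to\theta^\iota$ and $x-\tau(x)\to\infty$. We fix $x_0$ such that, for $x\ge x_0$,

$$\tau(x)>0,\qquad0\le\tau'(x)\le2,\qquad\beta(x):=\frac{2d}{x-\tau(x)}\le\frac14.$$

Almost surely, as $r\to\infty$,

$$\text{the two largest values of $\eta$ on }\{|z|\le r\}\text{ are }(1+o(1))\,d\log r.\tag{2.2}$$

Indeed, the largest exceeds $(1+\varepsilon)d\log r$ with probability $O(r^{-\varepsilon d})$, and the second largest is below $(1-\varepsilon)d\log r$ with probability at most $Cr^de^{-cr^{\varepsilon d}}$. Both bounds are summable over dyadic $r$. Since $E|\xi(0)|<\infty$, we also have $\xi(z)\ge-|z|^d$ for all but finitely many $z$.

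### 2.1. *Bounds for the path sums.*

Let $c_z(x):=-\log w_z(x)$.

**LEMMA 2.1** (Bounds on $\lambda$ and $w$). *For all $z$ and $m$, and for $x\ge x_0$:*

(a) $0\le\Sigma_z^m(x)\le2\beta(x)$ *and* $|(\Sigma^m_z)'(x)|\le\beta(x)^2$;

(b) $\xi(z)\le\lambda_m(z)\le\lambda(z)\le\max\{x_0,\xi(z)+1\}$ *and* $\lambda(z)\le\lambda_m(z)+4\beta(\lambda_m(z))^m$;

(c) $w_z(x)\le(2\beta(x))^{|z|}\le2^{-|z|}$ *and* $|c_z'(x)|\le\beta(x)c_z(x)$.

PROOF. Write $\beta=\beta(x)$. The denominator of $q_x(y)$ is 1-Lipschitz in $x$. Hence both $q_x(y)$ and $|\partial_x\log q_x(y)|$ are at most $\beta/(2d)$.

At most $(2d)^k$ loops at $z$ have $k$ interior sites. They contribute at most $\beta^k$ to the sum and at most $k\beta^{k+1}/(2d)$ to the modulus of its derivative. This gives (a), and also $0\le\Sigma_z-\Sigma_z^m\le2\beta^m$. By (a), the function $x-\Sigma^m_z(x)$ increases at a rate between $1/2$ and $2$, and (b) follows.

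In (c) we may assume $z\ne0$. Then $w_z\le\sum_{n\ge|z|}\beta^n\le(2\beta)^{|z|}$. Let $\langle\cdot\rangle$ denote the average over $\mathcal P_z$ with weights proportional to the summands of $w_z(x)$. The length $n$ satisfies

$$\langle2^n\rangle\le w_z^{-1}\sum_{n\ge1}(2\beta)^n\le w_z^{-1},$$

so $\langle n\rangle\le c_z/\log2$ by Jensen's inequality. Therefore $|c_z'|\le\langle n\rangle\beta/(2d)\le\beta c_z$. □

Fix $K$ such that $\psi(2dy)+g(dy)+1\le y^K$ for large $y$. By (2.2), almost surely,

$$\max_{|z|\le r}\lambda(z)\le(\log r)^K\qquad\text{for large }r.\tag{2.3}$$

Together with Lemma 2.1(c), this shows that $\Psi_t(z)\to-\infty$ as $|z|\to\infty$. Thus $Z_t^{(1)}$ and $Z_t^{(2)}$ exist.

For a path $\pi$, let $I_t(\pi)$ be the convolution of the functions $r\mapsto e^{r\xi(\pi_i)}$ on $[0,\infty)$, $0\le i\le n$, evaluated at $t$. Conditioning on the sequence of visited sites in the Feynman–Kac formula gives

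$$v(t,y):=e^{2dt}u(t,y)=\sum_{\pi:0\to y}I_t(\pi).\tag{2.4}$$

We put $V(t):=e^{2dt}U(t)$. For $x>\max_i\xi(\pi_i)$ we have

$$\int_0^\infty e^{-xt}I_t(\pi)\,dt=\prod_{i=0}^n\frac1{x-\xi(\pi_i)},\qquad I_t(\pi)\le\frac{t^n}{n!}e^{t\max_i\xi(\pi_i)}.\tag{2.5}$$

### 2.2. *Poisson approximation and a converse Borel–Cantelli lemma.*

We quote two results for use in Section 4.

**LEMMA 2.2** ([1], Theorem 1). *Let $(E_z)$ be events indexed by a finite subset of $\mathbb Z^d$, such that each $E_z$ is independent of the family $(E_y:|y-z|>m)$. Then*

$$\Big|P\Big(\bigcap_zE_z^c\Big)-e^{-\sum_zP(E_z)}\Big|\le\sum_{|y-z|\le m}P(E_y)P(E_z)+\sum_{0<|y-z|\le m}P(E_y\cap E_z).$$

**LEMMA 2.3** ([9]). *If $\sum_kP(E_k)=\infty$ and $\sum_{j,k\le n}P(E_j\cap E_k)\le C(\sum_{k\le n}P(E_k))^2$ for large $n$, then infinitely many $E_k$ occur with probability at least $1/C$.*

## 3. Potentials with tails heavier than double-exponential.

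In this section $T$ runs through the powers of two and $t\in[T,2T]$. Unless stated otherwise, assertions hold almost surely for all large $T$, uniformly in $t$. Put

$$s:=d\log T,\qquad a:=\psi(s),\qquad b:=\psi(\theta^{1/2}s),\qquad g_T:=g(s),\qquad\delta:=T^{-1/8},$$

$$J:=[\psi(\theta s),\psi(\theta^{-1/2}s)],\qquad R:=T(\log T)^{K+3},\qquad B:=\{z:|z|\le R\}.$$

A site $z\in B$ is a *peak* if $\xi(z)>\psi(\theta^2s)$, and a *candidate* if $\xi(z)\ge b$. By (2.1), the distances between the levels $\psi(\theta^js)$, $j\in\{2,1,\frac12,0,-\frac12\}$, are all of order $g_T$. Further,

$$\beta(x)\asymp1/g_T\quad\text{and}\quad\psi(\theta^2s)\le\tau(x)\le b\qquad\text{for }x\in J.\tag{3.1}$$

In particular, $q_x(y)=1/(x-\xi(y))$ if $x\in J$ and $y\in B$ is not a peak.

Lemma 2.1(c) and (3.1) imply that $c_z(x)\le Cc_z(x')$ for $x,x'\in J$. Hence there is a constant $\kappa>0$ such that

$$\min_Jc_z\le\kappa g_TT\qquad\text{implies}\qquad|c_z'|\le T/2\ \text{ on }J.\tag{3.2}$$

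We call a candidate *accessible* if it satisfies the first inequality in (3.2).

### 3.1. *Peaks and maximizers.*

We first show that the peaks are sparse and that the two maximizers are accessible candidates.

**LEMMA 3.1** (Sparseness). *There are at most $T^{1/50}$ peaks. Each has distance greater than $\sqrt T$ from the other peaks, from the origin and from $B^c$.*

PROOF. A site of $B$ is a peak with probability $T^{-d\theta^2}\le T^{-d+1/100}$, and $|B|=T^{d+o(1)}$. By Markov's inequality, the first claim fails with probability at most $T^{-1/100+o(1)}$. The expected number of pairs of peaks within distance $\sqrt T$ is at most $T^{-d/2+1/50+o(1)}$. The expected number of peaks within distance $\sqrt T$ of $\{0\}\cup B^c$ is at most $T^{-1/2+1/100+o(1)}$. All these bounds are summable over dyadic $T$. □

**LEMMA 3.2** (Rough asymptotics).

(a) *We have $\lambda\le a+o(g_T)$ on $B$, so that $\lambda(z)$ and $\lambda(z)-\delta$ lie in $J$ for all candidates $z$. Also $w_z(x)\ge T^{-2d|z|}$ for $z\in B$ and $x\in J$.*

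(b) *Each $z\in\{Z_t^{(1)},Z_t^{(2)}\}$ is an accessible candidate with $c_z(\lambda(z))=o(g_TT)$ and $T^{1-o(1)}\le|z|\le g_TT$. The numbers $\Psi_t(z)$, $\lambda(z)$ and $\xi(z)$ are all $a+o(g_T)$.*

(c) *Inaccessible candidates satisfy $\Psi_t(z)\le N(t)-\kappa g_T/3$.*

PROOF. (a) The first claim follows from (2.1), (2.2) and Lemma 2.1(b). For the second, keep a single shortest path in $w_z$ and use that $q_x\ge1/(x+R^d)\ge T^{-2d}$ on $B$.

(b) By (2.1) and (2.2), the two highest sites in the ball of radius $T/(\log T)^2$ have potential $a+o(g_T)$. By (a), they satisfy $\Psi_t\ge a-o(g_T)-2d/\log T$. Hence $\Psi_t(Z_t^{(2)})\ge a-o(g_T)>0$.

Outside $B$ we have $\Psi_t(y)\le(\log|y|)^K-|y|(\log2)/t<0$, so $z\in B$. Now (a) yields the claims on $\Psi_t(z)$, $\lambda(z)$, $\xi(z)$ and $c_z$, and thus $z$ is an accessible candidate. The upper bound on $|z|$ follows from $c_z\ge|z|\log2$. The lower bound follows from $\eta(z)\sim s$ and (2.2).

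(c) Here $\Psi_t(z)\le\lambda(z)-\kappa g_T/2$, and it remains to use (a) and (b). □

### 3.2. *Gaps between the candidates.*

The next lemma is the probabilistic core of the two cities theorem.

**LEMMA 3.3** (No triple meetings).

(a) *$|\lambda(y)-\lambda(z)|\ge2\delta$ for every candidate $z$ and every peak $y\neq z$.*

(b) *$t\Psi_t(z)<tN(t)-T^{1/4}$ for every candidate $z\notin\{Z_t^{(1)},Z_t^{(2)}\}$.*

(c) *For $z=Z_t^{(2)}$, the inequality in* (b) *holds with probability tending to one as $t\to\infty$.*

PROOF. Let $\mathcal G$ be the $\sigma$-field generated by $(\min\{\xi(y),b\}:y\in\mathbb Z^d)$, and let $\mathcal G_z$ be generated by $\mathcal G$ and $(\xi(y):y\ne z)$. As $\tau\le b$ on $[x_0,\max J]$, the restrictions of all $\Sigma_y$ and $c_y$ to this interval are $\mathcal G$-measurable. So are the sets of peaks, of candidates and of accessible candidates. Consequently,

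$$\lambda^\circ(y):=\min\{\lambda(y),\max J\}\quad\text{and}\quad\Phi_t(y):=t\lambda^\circ(y)-c_y(\lambda^\circ(y))$$

are $\mathcal G_z$-measurable for $y\ne z$. By Lemma 3.2(a), eventually $\lambda^\circ=\lambda$ and $\Phi_t=t\Psi_t$ on $B$. All union bounds below are taken on the event that there are at most $T^{1/50}$ peaks, which belongs to $\mathcal G$.

Let $z$ be a candidate. Given $\mathcal G_z$, the variable $\eta(z)-\theta^{1/2}s$ is standard exponential. Hence the conditional density of $\xi(z)$ on $[b,\max J]$ is at most $Cs/g_T$. If $\lambda(z)$ lies in an interval $J'\subset J$, then $\xi(z)$ lies in the image of $J'$ under $x\mapsto x-\Sigma_z(x)$, which has length at most $2|J'|$. Thus, for $\mathcal G_z$-measurable $J'$ and large $T$,

$$P(\lambda(z)\in J'\mid\mathcal G_z)\le|J'|\log T.\tag{3.3}$$

(a) Apply (3.3) to $J'=J\cap(\lambda^\circ(y)-2\delta,\lambda^\circ(y)+2\delta)$ and sum over $y$ and $z$. The resulting bound $4T^{2/50-1/8}\log T$ is summable.

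(b) By Lemma 3.2(c) we may assume that $z$ is accessible. For $t_*\ge T$, the function $x\mapsto t_*x-c_z(x)$ increases on $J$ at rate at least $T/2$, by (3.2). So (3.3) gives, for $y\neq z$ and $\mathcal G_z$-measurable $t_*\in[T,2T]$,

$$P\big(\lambda(z)\in J,\ |\Phi_{t_*}(z)-\Phi_{t_*}(y)|\le\sqrt T\ \big|\ \mathcal G_z\big)\le4T^{-1/2}\log T.\tag{3.4}$$

For distinct candidates $y,y'$, let $t_*(y,y')$ be the first time in $[T,2T]$ at which $|\Phi_t(y)-\Phi_t(y')|\le T^{1/4}$, and let it be $T$ if there is none. Summing (3.4) over triples gives the summable bound $4T^{3/50-1/2}\log T$. Hence eventually

$$|\Phi_{t_*(y,y')}(z)-\Phi_{t_*(y,y')}(y)|>\sqrt T\tag{3.5}$$

for all distinct candidates $y,y',z$ with $z$ accessible.

Suppose that (b) fails for $z$ at time $t$, and take $y=Z_t^{(1)}$, $y'=Z_t^{(2)}$. The values of $\Phi_t$ at $y,y',z$ are within $T^{1/4}$ of each other. By (a), the slopes of the lines belonging to $y$ and $y'$ differ by at least $2\delta$. Therefore $|t-t_*(y,y')|\le T^{1/4}/\delta=T^{3/8}$. The left-hand side of (3.5) is then at most $T^{1/4}+|J|T^{3/8}\le\sqrt T$, a contradiction.

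(c) Use (3.4) with $t_*=t$, and sum over pairs. □

### 3.3. *Removing the truncation.*

The rest of Section 3 is deterministic. In this subsection and the next, the *weight* of a string of sites is the product of $1/(x-\xi(y))$ over its entries $y$.

**LEMMA 3.4** (Paths through lower peaks). *Let $x\in J$ and $D\subset B$, and suppose that $\lambda(y)\le x-\delta$ for all peaks $y\in D$. Then $\xi<x$ on $D$, and:*

(a) *the total weight of the paths in $D$ with a given starting point is at most $3/\delta$;*

(b) *$w_z^D(x)\le\exp\{T^{1/40}\}\,w_z(x)$ for every $z$.*

PROOF. The inequality $\xi<x$ follows from $\xi\le\lambda$ at peaks and from the definition of $J$ elsewhere. Write $\beta=\beta(x)$, which tends to zero. The strings of $k$ non-peaks that can follow a given site along a path have total weight at most $\beta^k$.

(a) Suppose that the path starts at a peak. Split it into sojourns at peaks, transitions between different peaks, and a final, possibly empty, string without peaks. Here a sojourn at $y$ consists of $k+1$ visits to $y$, separated by $k\ge0$ loops that meet no other peak. The sojourns at $y$ have total weight at most

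$$\sum_{k\ge0}\frac{\Sigma_y(x)^k}{(x-\xi(y))^{k+1}}=\frac1{x-\Sigma_y(x)-\xi(y)}\le\frac2\delta,$$

because $x-\Sigma_y(x)-\xi(y)\ge(x-\lambda(y))/2$ by Lemma 2.1(a).

By Lemma 3.1, the transitions from a given peak, summed over their destination, have weight at most $2d\sum_{k\ge\sqrt T-1}\beta^k\le e^{-\sqrt T}$. The final strings have weight at most $1/(1-\beta)\le4/3$. Summing over the number of transitions, we obtain the bound

$$\frac43\sum_{j\ge0}(2/\delta)^{j+1}e^{-j\sqrt T}\le3/\delta.$$

If the starting point is not a peak, we split off the initial string of non-peaks and obtain the bound $\sum_{k\ge1}\beta^k(1+3/\delta)\le3/\delta$.

(b) Take a path contributing to $w_z^D(x)$. At the first peak that it meets, erase the part between the first and the last visit to this peak. Continue in the same way along the remaining path. The result is a path $\pi'\in\mathcal P_z$ which visits each peak at most once.

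The original path is recovered by replacing each peak $y\ne z$ of $\pi'$ by a path in $D$ from $y$ to $y$. By (a), these replacements have total weight at most $3/\delta\le(3x/\delta)q_x(y)$. At non-peaks the weight equals $q_x$. Hence

$$w_z^D(x)\le(3x/\delta)^{T^{1/50}}w_z(x),$$

and $3x/\delta\le T$. □

For a candidate $z$ let $D_z:=\{y\in B:\lambda(y)<\lambda(z)\}$. This set contains all non-peaks of $B$. By Lemma 3.3(a), Lemma 3.4 applies to $D_z$ with $x=\lambda(z)$ and with $x=\lambda(z)-\delta$.

Let $H$ be the operator $\Delta+2d+\xi$ on $D_z\cup\{z\}$ with zero boundary condition, and let $p^z_r$ be the kernel of $e^{rH}$. This kernel is symmetric and nonnegative. It is given by the expansion (2.4) restricted to paths in $D_z\cup\{z\}$.

**LEMMA 3.5** (Evolution from a candidate). *Uniformly over candidates $z$ and $0\le r\le2T$, both $p_r^z(z,z)$ and $\sum_yp^z_r(z,y)$ are $(1+O(1/g_T))e^{r\lambda(z)}$.*

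PROOF. Take $x=\lambda(z)$. Put $\varphi(z):=1$. For $y\in D_z$, let $\varphi(y)$ be the total weight of the paths in $D_z$ from $y$ to a neighbour of $z$.

Let $k=\lfloor\sqrt T\rfloor$. By Lemma 3.1, all $y$ with $0<|y-z|\le k$ are non-peaks of $B$. Consider paths in $D_z$ that start next to $z$. Those with $j\le k$ sites have total weight at most $\beta^j$. By Lemma 3.4(a), those with more than $k$ sites have total weight at most $6d\beta^k/\delta\le e^{-\sqrt T}$. Reversing paths, we get

$$\sum_{y\in D_z}\varphi(y)=O(1/g_T).\tag{3.6}$$

Decomposing at the first step shows that $H\varphi=x\varphi$ on $D_z$. Since $x-\xi(z)=\Sigma_z(x)$, we have

$$(H\varphi-x\varphi)(z)=\sum_{y\sim z}\varphi(y)-\Sigma_z(x).$$

Both terms on the right are sums over loops at $z$. Loops with at most $k$ interior sites contribute equally to both, and longer loops contribute at most $e^{-\sqrt T}$ to each. Thus $|H\varphi-x\varphi|\le e^{-\sqrt T}\varphi$ pointwise.

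As $e^{rH}$ preserves positivity, integrating $\partial_re^{rH}\varphi=e^{rH}H\varphi$ gives

$$e^{rH}\varphi=(1+O(Te^{-\sqrt T}))e^{rx}\varphi\qquad\text{pointwise}.$$

Since $\mathbf 1_z\le\varphi$, it follows that $p_r^z(z,y)=p_r^z(y,z)\le(1+O(Te^{-\sqrt T}))e^{rx}\varphi(y)$. With (3.6), this proves the upper bounds. The lower bounds follow from the same estimate and

$$p^z_r(z,z)=(e^{rH}\varphi)(z)-\sum_{y\in D_z}p^z_r(z,y)\varphi(y).\qquad□$$

### 3.4. *Almost sure behavior of $U(t)$.*

For a candidate $z$ define

$$f_z(r):=\sum_{\substack{\pi\in\mathcal P_z\\ \pi_0,\dots,\pi_{n-1}\in D_z}}I_r(\pi_0,\dots,\pi_{n-1}),\qquad F_z(t):=\int_0^te^{-r\lambda(z)}f_z(r)\,dr.$$

By (2.5), the Laplace transform of $f_z$ is $w_z^{D_z}$. Lemma 3.4(b) therefore gives

$$e^{t\lambda(z)}F_z(t)\le\exp\{t\Psi_t(z)+T^{1/40}\}.\tag{3.7}$$

**LEMMA 3.6** (The two leading coefficients). *If $z\in\{Z_t^{(1)},Z_t^{(2)}\}$, then $|F_z(t)-W(z)|\le e^{-\sqrt T}w_z(\lambda(z))$.*

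PROOF. Let $x=\lambda(z)$ and $\rho=|z|(\log|z|)^2$. By Lemma 3.2(b) we have $\rho\le R$. So both $F_z(t)$ and $W(z)$ are at most $w_z^{D_z}(x)$, and it suffices to bound the two differences. By Lemma 3.4(b) and (3.2),

$$w_z^{D_z}(x)-F_z(t)\le e^{-\delta t}w_z^{D_z}(x-\delta)\le\exp\{-\delta T+T^{1/40}+\delta T/2\}\,w_z(x)\le e^{-\sqrt T}w_z(x).$$

A path counted in $w_z^{D_z}(x)$ but not in $W(z)$ visits a site $y$ with $|y|>\rho$. Cut it at the first such site. Lemmas 3.4 and 2.1(c) give

$$w_z^{D_z}(x)-W(z)\le\frac3\delta\sum_{y\in B,\,|y|>\rho}w_y^{D_z}(x)\le\frac3\delta|B|\exp\{T^{1/40}\}2^{-\rho}\le e^{-\sqrt T}T^{-2d|z|},$$

where the last step uses $|z|>\sqrt T$. Lemma 3.2(a) completes the proof. □

**LEMMA 3.7** (Lower bound on the total mass). $V(t)\ge\frac12e^{tN(t)}$.

PROOF. Let $z=Z_t^{(1)}$, $x=\lambda(z)$ and $\beta=\beta(x)$. Define $\tilde f$ like $f_z$, but using all paths in $\mathcal P_z$ and the smaller potential $\min\{\xi,\tau(x)\}$. Its Laplace transform at $x$ is $w_z(x)$. At $x-d/\beta=(x+\tau(x))/2$ the transform is at most $\sum_{n\ge1}(2\beta)^n\le1$. By (3.1) and Lemma 3.2(b),

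$$\int_t^\infty e^{-rx}\tilde f(r)\,dr\le e^{-td/\beta}\le e^{-cg_TT}=o(w_z(x)).$$

Splitting the paths in (2.4) at their first visit to $z$ and using Lemma 3.5, we obtain

$$V(t)\ge\int_0^t\tilde f(r)p^z_{t-r}(z,z)\,dr\ge(1-o(1))e^{tx}w_z(x).\qquad□$$

PROOF OF THEOREMS 1.1 AND 1.2. We sort the paths in (2.4) into three groups.

*Paths that leave $B$.* These have length $n>R$. By (2.3) and (2.5), they contribute at most

$$\sum_{n>R}(2det/n)^ne^{t(\log n)^K}\le\sum_{n>R}e^{-n}\le1.$$

*Paths in $B$ on which the maximum of $\lambda$ is not attained at a candidate.* Along such a path $\xi\le\lambda\le b+1$, so they contribute at most $e^{t(b+1+2d)}$. Since $N(t)-b\ge cg_T$, the first two groups together contribute at most $e^{tN(t)-T}$.

*Paths in $B$ on which $\lambda$ is maximal at a candidate $z$.* By Lemma 3.3(a), the site $z$ is unique, and these are exactly the paths in $D_z\cup\{z\}$ which visit $z$. Their contribution to $v(t,y)$ is

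$$v_z(t,y):=\int_0^tf_z(r)p^z_{t-r}(z,y)\,dr.$$

By Lemma 3.5, both $v_z(t,z)$ and $\sum_yv_z(t,y)$ equal $(1+O(1/g_T))e^{t\lambda(z)}F_z(t)$. By (3.7) and Lemmas 3.1 and 3.3(b), the candidates other than $Z_t^{(1)},Z_t^{(2)}$ together contribute at most $\exp\{tN(t)-T^{1/5}\}$.

Put $V_i:=W(Z_t^{(i)})\exp\{t\lambda(Z_t^{(i)})\}$. Using Lemma 3.6, we arrive at

$$V(t)=(1+O(1/g_T))(V_1+V_2)+O\big(e^{tN(t)-T^{1/5}}\big),$$

$$v(t,Z_t^{(i)})\ge(1-O(1/g_T))V_i-O\big(e^{tN(t)-T^{1/5}}\big).$$

By Lemma 3.7, the additive errors are $o(V(t)/g_T)$. As $g_T\asymp g(\log t)$, this proves the first statements of both theorems.

Lemma 3.7 and (3.7) also give $\frac12\le V(t)e^{-tN(t)}\le3\exp\{T^{1/40}\}$, which implies the bound on $L_t$. Finally, on the event of Lemma 3.3(c), the contribution of $Z_t^{(2)}$ is negligible as well, by (3.7). This proves the convergence in probability. □

## 4. Potentials with Weibull tails.

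From now on $\psi(s)=s^{1/\gamma}$ and $m=\lfloor\gamma\rfloor$. Then $\beta(x)$ is a constant multiple of $1/x$, and $\sigma_t=a_t^{1-\gamma}/\gamma$. The critical functions in Theorem 1.3(b) are of order $\ell_t$, so we need to control $Y_t$ up to $O(1/\ell_t)$. We do this in Section 4.1. Section 4.2 describes the laws of the resulting bounds at one and two times, and Section 4.3 completes the proof.

### 4.1. *Approximation of $L_t$ by a finitely dependent field.*

**LEMMA 4.1** (Tail of $\lambda_m$). *For large $t$ the number $A_t$ is well defined, $A_t\sim a_t$, and* (1.3) *holds. Uniformly in $|y|\le6\ell_t$, $v\ge0$ and $t\le t'\le et$:*

(a) $G(A_t+\sigma_ty)=(2r_t)^{-d}e^{-y}(1+o(1/\ell_t))$;

(b) $G(A_t+\sigma_t(y+v))\le Cr_t^{-d}e^{-y}(1+v)^{-d-1}$;

(c) $|A_{t'}-A_t|\le C\sigma_t\log(t'/t)$.

PROOF. Since $\Sigma_0^m$ is independent of $\xi(0)$, we have

$$G(x)=E\exp\{-(x-\Sigma^m_0(x))^\gamma\},\qquad x\ge x_0.\tag{4.1}$$

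By Lemma 2.1(a), the derivative of $(x-\Sigma_0^m(x))^\gamma$ is $\gamma x^{\gamma-1}(1+O(x^{-2}))$, with a deterministic error bound. Hence

$$\log G(x)-\log G(x')=(x'^\gamma-x^\gamma)(1+O(x^{-2})),\qquad x'\ge x.\tag{4.2}$$

So $G$ is continuous and eventually strictly decreasing, and $A_t$ is well defined. By (4.1),

$$A_t=(d\log2r_t)^{1/\gamma}+O(1)=a_t\big(1+O((\log t)^{-c})\big).$$

Consequently $(A_t+\sigma_ty)^\gamma-A_t^\gamma=y(1+O((\log t)^{-c}))$, and (4.2) gives (a). Part (c) follows from (4.2) and $\log(r_{t'}/r_t)\asymp\log(t'/t)$.

For $x\sim a_t$ we have $(x+\sigma_tv)^\gamma-x^\gamma\ge c\min\{v,v^\gamma\}$. If $\gamma\ge1$ this holds by convexity. If $\gamma<1$ it follows from $(1+\varepsilon)^\gamma-1\ge c\min\{\varepsilon,\varepsilon^\gamma\}$ and $\sigma_t\ge1$. With (a) and (4.2), this gives (b).

It remains to prove (1.3). By Taylor's formula,

$$(d\log2r_t)^{1/\gamma}=a_t+d\sigma_t\log(2r_t/t)+o(\sigma_t/\ell_t).$$

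If $\gamma<2$, then $\Sigma_0^m=0$ and $1/a_t=o(\sigma_t/\ell_t)$, and we are done. If $2\le\gamma<3$, then

$$\Sigma^m_0(x)=\sum_{y\sim0}q_x(y)=2d/x+O(x^{-2}\Xi),\qquad\Xi:=\sum_{y\sim0}\xi(y).$$

As $\Xi$ has exponential moments, (4.1) yields $G(x)=\exp\{-(x-2d/x)^\gamma\}(1+O(x^{\gamma-3}))$. Thus $A_t-2d/A_t=(d\log2r_t)^{1/\gamma}+o(\sigma_t/\ell_t)$. Finally, $1/A_t-1/a_t=O(\sigma_t\ell_ta_t^{-2}+a_t^{-3})=o(\sigma_t/\ell_t)$. □

Let $S_t:=\{z:t^{9/10}\le|z|\le t^{11/10}\}$. For a constant $K_1$, define

$$Y_t^\pm:=\max_{z\in S_t}\Big[\frac{\lambda_m(z)-A_t}{\sigma_t}-\Big(1\mp\frac{K_1}{\ell_t}\Big)\frac{|z|}{r_t}\pm\frac1{\ell_t}\Big].\tag{4.3}$$

**LEMMA 4.2** (Bounds on $Y_t$). *If $K_1$ is large enough, then almost surely, for all large $t$:*

(a) $Y_t^-\le Y_t\le Y_t^+$;

(b) *if $t\le t'\le et$, $|y|\le3\ell_t$ and $Y_t>y$, then $Y_{t'}>y-C\log(t'/t)-1/\ell_t$.*

PROOF. By Theorem 1.2, $L_t+2d=N(t)+o(\sigma_t/\ell_t)$.

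(a) Since $\xi\ge0$, we have $x^{-|z|}\le w_z(x)\le(C/x)^{|z|}$. For every constant $C'>0$,

$$\frac{|z|}t\log(C'a_t)=\sigma_t\frac{|z|}{r_t}(1+O(1/\ell_t)).$$

On $S_t$ we have $\lambda_m\le\lambda\le Ca_t$, by (2.2). Hence $\Psi_t(z)\ge\lambda_m(z)-\frac{|z|}t\log(Ca_t)$ there, which gives the lower bound.

For the upper bound take $z=Z_t^{(1)}$. By Lemma 3.2(b), $z\in S_t$ and $\xi(z)\sim a_t$. By Lemma 2.1(b) and $m>\gamma-1$,

$$\lambda(z)-\lambda_m(z)\le Ca_t^{-m}=o(\sigma_t/\ell_t).$$

Thus $N(t)\le\lambda_m(z)-\frac{|z|}t\log(ca_t)+o(\sigma_t/\ell_t)$, as required.

(b) The function $N$ is nondecreasing because $w_z\le1$. Therefore

$$\sigma_{t'}Y_{t'}>\sigma_ty-(A_{t'}-A_t)-o(\sigma_t/\ell_t).$$

Now use Lemma 4.1(c) and $\sigma_t/\sigma_{t'}=1+O(1/\log t)$. □

### 4.2. *Poisson approximation at one and two times.*

Fix one of the two signs. Let $E_{t,y}(z)$ be the event that $z\in S_t$ and the bracket in (4.3) exceeds $y$. Put

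$$p_{t,y}(z):=P(E_{t,y}(z)),\qquad\mu_{t,y}:=\sum_zp_{t,y}(z).$$

**LEMMA 4.3** (Joint laws of $Y^\pm$). *The following hold for large $t$, uniformly in $t'\ge t$, $|y|\le3\ell_t$ and $|y'|\le3\ell_{t'}$.*

(a) *$P(Y_t^\pm\le y)=e^{-\mu_{t,y}}+O(t^{-1/3})$ and $\mu_{t,y}=e^{-y}(1+O(1/\ell_t))$.*

(b) *If $t'>t^{4/3}$, then $Y_t^\pm$ and $Y_{t'}^\pm$ are independent.*

(c) *If $t'\le t^{4/3}$, then, with $\omega:=\sum_z\min\{p_{t,y}(z),p_{t',y'}(z)\}$,*

$$P(Y_t^\pm\le y,\,Y_{t'}^\pm\le y')=\exp\{-\mu_{t,y}-\mu_{t',y'}+\omega\}+O(t^{-1/3}).$$

*Moreover,*

$$\omega\le C\max\{e^{-y},e^{-y'}\}(t/t')^{1/4},\tag{4.4}$$

*and, if $y'\le y$,*

$$\mu_{t,y}+\mu_{t',y'}-\omega\ge e^{-y}\big(1+c\min\{1,\log(t'/t)\}-C/\ell_t\big).\tag{4.5}$$

PROOF. The variable $\lambda_m(z)$ depends only on the potential within distance $m/2$ of $z$. If $t'>t^{4/3}$, the distance between $S_t$ and $S_{t'}$ exceeds $m$. This gives (b).

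For $t'\le t^{4/3}$, apply Lemma 2.2 to the events $E_z=E_{t,y}(z)\cup E_{t',y'}(z)$, $|z|\le t^{3/2}$. The two events in this union are nested, so $P(E_z)=\max\{p_{t,y}(z),p_{t',y'}(z)\}$. Each $E_z$ implies $\xi(z)\ge(1-o(1))a_t$, which has probability $t^{-d+o(1)}$. The error in Lemma 2.2 is therefore at most $t^{3d/2-2d+o(1)}=O(t^{-1/3})$. This proves the formula for the probability in (c), and the case $(t',y')=(t,y)$ gives the one in (a).

Let $\nu_t(z):=(2r_t)^{-d}e^{-|z|/r_t}$, so that $\sum_z\nu_t(z)=1+O(1/r_t)$. By Lemma 4.1(b), for $\rho\ge1$,

$$\sum_{|z|\le\rho}p_{t,y}(z)\le Ce^{-y}(\rho/r_t)^d,\qquad\sum_{|z|>\rho}p_{t,y}(z)\le Ce^{-y}r_t/\rho.\tag{4.6}$$

The same bounds hold for $e^{-y}\nu_t$. For $t^{9/10}\le|z|\le r_t\ell_t$, Lemma 4.1(a) gives

$$p_{t,y}(z)=e^{-y}\nu_t(z)\big(1+O((1+|z|/r_t)/\ell_t)\big).$$

Using (4.6) for the remaining $z$, we obtain

$$\sum_z|p_{t,y}(z)-e^{-y}\nu_t(z)|\le Ce^{-y}/\ell_t,\tag{4.7}$$

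which completes the proof of (a).

For large $t$ we have $r_t/r_{t'}\le(t/t')^{1/2}$. To get (4.4), apply (4.6) with $\rho=\sqrt{r_tr_{t'}}$, using the first bound at time $t'$ and the second at time $t$.

If $y'\le y$, then $p_{t',y'}\ge p_{t',y}$. By (4.7), the left-hand side of (4.5) is thus at least $e^{-y}(\sum_z\max\{\nu_t(z),\nu_{t'}(z)\}-C/\ell_t)$. Bound the maximum below by $\nu_{t'}(z)$ if the first coordinate of $z$ exceeds $r_t$, and by $\nu_t(z)$ otherwise. This gives

$$\sum_z\max\{\nu_t(z),\nu_{t'}(z)\}\ge1+\tfrac12\big(e^{-r_t/r_{t'}}-e^{-1}\big)-C/r_t,$$

and (4.5) follows. □

### 4.3. *Almost sure asymptotics.*

Let $t_k\to\infty$, and let $E_k$ be events determined by $Y^\pm_{t_k}$. Each value $\xi(z)$ affects only finitely many of them. By Kolmogorov's zero–one law, whenever Lemma 2.3 applies to such a sequence, infinitely many $E_k$ occur almost surely. Below we write $h_k:=h(t_k)$ and consider only large indices.

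PROOF OF THEOREM 1.3(a). Assume first that $h(t)\le(\log t)^2$, and let $t_k=e^k$. Then $I_+(h)<\infty$ if and only if $\sum_k1/h_k<\infty$.

*Convergence.* Suppose that $Y_t>\log h(t)$ for some $t\in[t_{k-1},t_k]$. For large $k$, Lemma 4.2 then gives $Y^+_{t_k}>\log h_{k-1}-C$. By Lemma 4.3(a), this last event has probability at most $C/h_{k-1}$. If $I_+(h)<\infty$, it occurs only finitely often.

*Divergence.* Let $E_k:=\{Y^-_{t_k}>\log h_k\}$, so that $P(E_k)\asymp1/h_k$. For $k>4j/3$, the events $E_j$ and $E_k$ are independent. For $j<k\le4j/3$, let $\mu,\mu'$ be the two means in Lemma 4.3(c). Inclusion–exclusion gives

$$\begin{aligned}P(E_j\cap E_k)&=(1-e^{-\mu})(1-e^{-\mu'})+e^{-\mu-\mu'}(e^\omega-1)+O(e^{-j/3})\\&\le\mu\mu'+\omega+O(e^{-j/3})\\&\le CP(E_j)P(E_k)+Ce^{-(k-j)/4}P(E_j),\end{aligned}$$

where we used $\omega\le\mu$, (4.4) and $h_k\le k^2$. If $I_+(h)=\infty$, Lemma 2.3 applies, and the claim follows from $Y_t\ge Y_t^-$.

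*General $h$.* Put $h^*(t):=\min\{h(t),(\log t)^2\}$. The integrals $I_+(h)$ and $I_+(h^*)$ converge together. By the convergence part, eventually $Y_t\le2\ell_t$. So for large $t$ the inequalities $Y_t>\log h(t)$ and $Y_t>\log h^*(t)$ are equivalent. □

PROOF OF THEOREM 1.3(b). Assume first that $\ell_t/2\le h(t)\le2\ell_t$. As in the classical integral tests, we take $t_k=\exp\{k/\log k\}$, for which $\log(t_{k+1}/t_k)\sim1/\ell_{t_k}$. The part of $I_-(h)$ over $[t_k,t_{k+1}]$ lies between $ce^{-h_{k+1}}$ and $Ce^{-h_k}$. Hence $I_-(h)<\infty$ if and only if $\sum_ke^{-h_k}<\infty$. Since $h_k\asymp\ell_{t_k}$, Lemma 4.3(a) shows that for every fixed $C'\ge0$,

$$P\big(Y^\pm_{t_k}\le-\log h_k+C'/\ell_{t_k}\big)\asymp e^{-h_k}.\tag{4.8}$$

*Convergence.* If $I_-(h)<\infty$, then (4.8) and Lemma 4.2(a) show that eventually $Y_{t_k}>-\log h_k+C'/\ell_{t_k}$. If $C'$ is large enough, Lemma 4.2(b) yields $Y_t>-\log h_k\ge-\log h(t)$ for all $t\in[t_k,t_{k+1}]$.

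*Divergence.* Let $E_k:=\{Y^+_{t_k}\le-\log h_k\}$. Fix $j$, write $\ell=\ell_{t_j}$, and divide the indices $k>j$ into three ranges. In the last two we have $h_k\le3\ell$, so the error $O(t_j^{-1/3})$ in Lemma 4.3(c) is $O(P(E_j)P(E_k))$.

- If $t_k>t_j^{4/3}$, then $E_j$ and $E_k$ are independent.
- If $\ell^4t_j<t_k\le t_j^{4/3}$, then $\omega\le Ch_k/\ell\le C$ by (4.4). Hence $P(E_j\cap E_k)\le CP(E_j)P(E_k)$.
- If $t_k\le\ell^4t_j$, then $\log(t_k/t_j)\ge c(k-j)/\ell$, and there are at most $C\ell\log\ell$ such $k$. By (4.5),
$$P(E_j\cap E_k)\le CP(E_j)e^{-c\min\{\ell,k-j\}}+CP(E_j)P(E_k).$$
The first terms on the right sum over this range to at most $CP(E_j)$.

Altogether,

$$\sum_{j,k\le n}P(E_j\cap E_k)\le C\sum_{k\le n}P(E_k)+C\Big(\sum_{k\le n}P(E_k)\Big)^2.$$

If $I_-(h)=\infty$, Lemma 2.3 applies, and the claim follows from $Y_t\le Y_t^+$.

*General $h$.* Put $h^*(t):=\min\{\max\{h(t),\ell_t/2\},2\ell_t\}$, and recall that $xe^{-x}$ decreases on $[1,\infty)$.

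Suppose that $h(t)<\ell_t/2$ for arbitrarily large $t$. For such $t$, the integrals $I_-(h)$ and $I_-(h^*)$, taken up to $t$, are at least $c\ell_te^{-\ell_t/2}\log t$. So both are infinite. In the opposite case, $h^*=\min\{h,2\ell_t\}$ eventually, and the two integrals converge together because $I_-(2\ell_t)<\infty$.

If $I_-(h)<\infty$, we are in the second case. Then eventually $Y_t>-\log h^*(t)\ge-\log h(t)$.

If $I_-(h)=\infty$, then $Y_t\le-\log h^*(t)$ for arbitrarily large $t$. By the convergence part, $Y_t>-\log(2\ell_t)$ eventually. At these times we therefore have $h^*(t)<2\ell_t$, and hence $h^*(t)\ge h(t)$. Thus $Y_t\le-\log h(t)$ for arbitrarily large $t$. □
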